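\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BH}{\mathbb H}
\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}
\newcommand{\CH}{\mathcal H}
\newcommand{\RM}{\mathrm M}
\newcommand{\RD}{\mathrm D}
\newcommand{\RO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Prel}{\Pi^{\mathrm{Vogan}}_{\mathrm{rel}}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defin}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
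\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjec}[thm]{Conjecture}

\begin{document}

\title[Epsilon dichotomy via positivity]{The local Gross-Prasad conjecture over $\BR$: epsilon dichotomy via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of C.~Chen and Z.~Luo that root numbers identify the distinguished member of a tempered Vogan $L$-packet for a pair of real special orthogonal groups. Their endoscopic comparison is replaced by the positivity of the integral of matrix coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the \emph{local Gross-Prasad conjecture} \cite{GP92,GP94} over the real field. We identify algebraic groups with their groups of real points. Take non-degenerate real quadratic spaces $W\subset V$ for which $W^\perp$ is split and odd-dimensional. They determine groups
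\[
G=\SO(W)\times\SO(V)\ \supset\ H=\SO(W)\ltimes N
\]
and a unitary character $\xi$ of $H$. An irreducible Casselman--Wallach representation $\Pi$ of $G$ has a multiplicity
\[
m(\Pi)=\dim\Hom_H(\Pi,\xi),
\]
which is $0$ or $1$ by \cite{SZ,JSZ}. We call $\Pi$ \emph{distinguished} when it is $1$.

Let $\vphi$ be an $L$-parameter of $G$, with component group $\CS_\vphi$. As $W_\alpha$ runs over the spaces with the dimension and discriminant of $W$, the $L$-packets of $\vphi$ on the groups $\SO(W_\alpha)\times\SO(W_\alpha\oplus W^\perp)$ make up the relevant Vogan packet $\Prel(\vphi)$. If $\vphi$ is generic, the Whittaker datum of \cite[(6.3)]{GP94} labels each member $\Pi$ by a character $\chi_\Pi$ of $\CS_\vphi$.

\begin{conjec}[\cite{GP92,GP94}]\label{conj}
Let $\vphi$ be generic.
\begin{enumerate}
\item Exactly one member $\Pi_\vphi$ of $\Prel(\vphi)$ is distinguished.
\item Its label $\chi_{\Pi_\vphi}$ is the character $\chi_\vphi$ given by the root numbers \eqref{eq:chi}.
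\end{enumerate}
\end{conjec}

The $p$-adic version is a theorem of Waldspurger \cite{Wa} and M\oe glin--Waldspurger \cite{MW}. Over $\BR$, Luo \cite{Luo,LuoT} obtained Part (1) for tempered parameters by adapting the local trace formula of Waldspurger and Beuzart-Plessis \cite{BP}, and Chen \cite{Ch} deduced the generic case from the tempered one. The remaining statement is due to Chen and Luo, and our purpose is to give it a simpler proof.

\begin{thm}[\cite{CL}]\label{thm:main}
For every pair $(W,V)$ as above and every tempered $L$-parameter $\vphi$, one has $\chi_{\Pi_\vphi}=\chi_\vphi$.
\end{thm}

The proof in \cite{CL} transfers Luo's geometric multiplicity formula to endoscopic groups. For this it sorts conjugacy classes by Kottwitz sign, evaluates Fourier transforms of nilpotent orbital integrals, and appeals to Waldspurger's computation with transfer factors. An induction then leads to $\SO(2)\times\SO(3)$. None of these steps is needed here.

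Our argument runs as follows. Parabolic induction reduces the theorem to limits of discrete series with $\dim V=\dim W+1$. Such a representation $\Pi$ of $G$ is described by the coordinates $x_1\ge x_2\ge\cdots$ of its infinitesimal character and by a sign $\eta_p$ for each coordinate. Suppose first that the $x_p$ are far apart. Lowering $x_p$ by one gives a summand $\Pi'$ of $\Pi\otimes V$ or $\Pi\otimes W$, and the natural Hermitian form of the tensor product is definite on $\Pi'$, of sign $\eta_p$. Writing $\CL$ for the integral of matrix coefficients over $H$, we find
\[
\eta_p\,\CL_{\Pi'}(v',v')=c_p(x)\,\CL_\Pi(v,v),
\]
where $v'\in\Pi'$ is built from $v\in\Pi$ and $c_p$ is an explicit rational function. Both integrals are non-negative, and $\CL_\Pi\neq0$ if $\Pi$ is distinguished. In that case $\eta_p$ must be the sign of $c_p(x)$, and this is the Gross-Prasad rule. The non-vanishing of the same function lets us lower the coordinates to any prescribed values, singular ones included.

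Part (1) enters the very statement of Theorem \ref{thm:main}, and we take it as known. We also use two preliminary results of Luo on which its proof rests; all three are stated in Theorem \ref{thm:luo}. The other inputs are the positivity theorem of Ichino and Ikeda \cite{II} and classical facts about real groups. No result of \cite{CL} is used.

The closest work in method is that of Kobayashi \cite{Ko}, preceded for general linear and unitary groups by Kobayashi--Speh \cite{KS}. There, symmetry breaking operators are translated by means of the standard representation, and a universal rational scalar shows that multiplicities are constant on interleaving regions. For $U=V$ and regular parameters, the scalar in our Corollary \ref{cor:res} is essentially the one in \cite[Thm.~3.2, Thm.~3.3]{Ko}. For compact groups such scalars are squares of reduced Wigner coefficients; see Gould \cite{Go}. We include a short derivation that treats both factors of $G$ and allows singular parameters. The step that we add is to read off the distinguished representation from the \emph{sign} of the scalar. It uses signature characters, an idea taken from Vogan \cite{Vo84}. The parabolic reduction is a variant of those in \cite{MW} and \cite[\S5.1]{CL}.

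For real unitary groups, the analogue of Theorem \ref{thm:main} was proved with the theta correspondence by He \cite{He} for discrete series and by Xue \cite{Xue} in general. An endoscopic proof has been given by Chen, Li and Ren \cite{CLR}.

\subsubsection*{Organization}
Section \ref{sec:gp} sets up the conjecture and states the results of Luo and Ichino--Ikeda. Sections \ref{sec:lds} and \ref{sec:res} contain the two computations.
\begin{itemize}
\item Section \ref{sec:lds} recalls the limits of discrete series and finds the sign of the Hermitian form on a translate (Lemma \ref{lem:sign}).
\item Section \ref{sec:res} computes the effect of translation on an invariant functional (Proposition \ref{pro:res} and Corollary \ref{cor:res}).
\end{itemize}
Section \ref{sec:proof} reduces Theorem \ref{thm:main} to the basic cases and settles these by comparing the two signs.

\section{Local Gross-Prasad conjecture}\label{sec:gp}

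\subsection{Gross-Prasad triples}

For a non-degenerate real quadratic space $(U,q)$, let $\Delta(U)$ be its positive index minus its negative index. Let $\BH$ be the hyperbolic plane. An unordered pair of spaces is \textbf{admissible} if their values of $\Delta$ differ by $1$. Throughout, $W$ is the member of smaller dimension and $V$ the larger one. When the order is irrelevant, $U$ is either member and $U'$ is the other. Put
\[
\delta_U=\Delta(U)-\Delta(U')\in\{\pm1\}.
\]
By Sylvester's law, $V$ is the orthogonal sum of $W$, a line $\BR z_0$ with $q(z_0,z_0)=\delta_V$, and $r$ hyperbolic planes with hyperbolic bases $(z_i,z_{-i})$, $1\le i\le r$. The stabilizer in $\SO(V)$ of the flag spanned successively by $z_r,\dots,z_1$ has a unipotent radical $N$. With $\SO(W)$ embedded diagonally in $G$ and $\psi(t)=e^{2\pi it}$, the \textbf{Gross-Prasad triple} $(G,H,\xi)$ is given by
\[
H=\SO(W)\ltimes N,\qquad \xi(hn)=\psi\Big(\sum_{i=0}^{r-1}q(z_{-i-1},nz_i)\Big).
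\]
Another choice of $\psi$ gives a conjugate triple.

The pairs $(W_\alpha,W_\alpha\oplus W^\perp)$ are called \textbf{relevant}. They are the admissible pairs with the same dimensions, the same classes $\Delta(U)\bmod 4$ and the same signs $\delta_U$ as $(W,V)$. Just one of them is quasi-split, namely the one whose odd-dimensional member has $\Delta=\pm1$.

\subsection{Vogan \texorpdfstring{$L$}{L}-packets}\label{ss:vogan}

Let $(U,U')$ be the quasi-split pair. Put $L_U=0$ if $\dim U$ is odd. If $\dim U$ is even, let $L_U$ be the line with $\Delta(L_U)=\Delta(U')$. The pair $(L_U,U)$ is admissible, and its triple consists of $\SO(U)$, a maximal unipotent subgroup and a generic character. This is the Whittaker datum of Gross and Prasad. (For odd $\dim U$ there is only one datum. For even $\dim U$ ours corresponds to the regular nilpotent elements of $\so(L_U^\perp)$, the orbit also selected in \cite[\S4.1]{CL}.)

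Let $\vphi_U$ be a tempered parameter of $\SO(U)$. Its Vogan packet is the union of its $L$-packets over all pure inner forms. It is in bijection with the characters of $\CS_{\vphi_U}$, by a map $\pi\mapsto\chi_\pi$ sending the generic member $\pi^\gen$ to $1$ \cite{Vo93,Sh08}.

Let $\RM_U$ be the standard representation of $\vphi_U$. It has even dimension, and it is symplectic for odd $\dim U$ and orthogonal for even $\dim U$. For $a\in\frac12\BZ_{\ge0}$, let $\RD_a$ be the representation of the Weil group of $\BR$ induced from the character $(z/|z|)^{2a}$ of $\BC^\times$. In particular $\RD_0=1\oplus\sgn$. Call $a$ \textbf{good} for $U$ if $2a\equiv\dim U\pmod 2$. Splitting off as many summands $\RD_a$ with $a$ good as possible, we get an orthogonal decomposition
\begin{equation}\label{eq:dec}
\RM_U=\RD_{\lam_1}\oplus\dots\oplus\RD_{\lam_n}\oplus(\tau_U\oplus\tau_U^\vee),\qquad \lam_1\ge\dots\ge\lam_n\ge0 .
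\end{equation}
Let $s_j\in\CS_{\vphi_U}$ be the class of the involution that is $-1$ on the $j$-th summand and $1$ on the others.

The $s_j$ generate $\CS_{\vphi_U}$. Indeed, the isometry group of the representation $\RM_U$ is a product of connected groups and of one orthogonal group for each irreducible constituent having the same sign as $\RM_U$ \cite[\S\S6--7]{GP92}. Such a constituent is $\RD_a$ with $a>0$ good or, for even $\dim U$, one of $1$ and $\sgn$. A reflection in the factor of $\RD_a$ gives an $s_j$. Because of the determinant condition, $1$ and $\sgn$ contribute only when both occur, and then they contribute an $s_j$ with $\lam_j=0$.

We next recall the behaviour under parabolic induction \cite{Sh82,Sh08}. Let $\tau$ be an $r$-dimensional tempered representation of the Weil group, and use the same letter for the corresponding representation of $\GL_r(\BR)$. Through the Levi embedding, $(\tau,\vphi_U)$ defines a parameter $\vphi_U^\sharp$ of $\SO(U\oplus\BH^r)$ with standard representation $\tau\oplus\RM_U\oplus\tau^\vee$, together with a map $\iota:\CS_{\vphi_U}\to\CS_{\vphi_U^\sharp}$. We say that $\vphi_U^\sharp$ is \textbf{induced} from $\vphi_U$. Adding hyperbolic planes does not change $L_U$, so the Whittaker data are compatible. If $\pi$ is in the Vogan packet of $\vphi_U$, each irreducible summand $\pi^\sharp$ of the normalized induction $\tau\rtimes\pi$ is in that of $\vphi_U^\sharp$, and
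\begin{equation}\label{eq:ind}
\chi_{\pi^\sharp}\circ\iota=\chi_\pi .
\end{equation}

\subsection{The conjecture}

Let $\vphi=\vphi_W\times\vphi_V$, so that $\CS_\vphi=\CS_{\vphi_W}\times\CS_{\vphi_V}$. Represent $s\in\CS_{\vphi_U}$ by an involution, with $(-1)$-eigenspace $\RM^-\subset\RM_U$. The character of \cite[\S10]{GP92} is
\begin{equation}\label{eq:chi}
\chi_\vphi(s)=\det(\RM^-)(-1)^{\frac{\dim\RM_{U'}}2}\,\det(\RM_{U'})(-1)^{\frac{\dim\RM^-}2}\,\varepsilon(\RM^-\otimes\RM_{U'}),
\end{equation}
where $\varepsilon(\cdot)=\varepsilon(\frac12,\cdot,\psi)$. We extend $m$ additively to finite direct sums.

\begin{thm}[Luo \cite{Luo,LuoT}]\label{thm:luo}
Let $\Pi=\pi\boxtimes\pi'$ be an irreducible tempered representation of $\SO(U)\times\SO(U')$, for an admissible pair $(U,U')$.
\begin{enumerate}
\item Part (1) of Conjecture \ref{conj} holds for all tempered parameters.
\item Let $\tau,\tau'$ be irreducible tempered representations of $\GL_r(\BR),\GL_{r'}(\BR)$, with $r,r'\ge0$. Then, for the pair $(U\oplus\BH^r,U'\oplus\BH^{r'})$,
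\[
m\big((\tau\rtimes\pi)\boxtimes(\tau'\rtimes\pi')\big)=m(\pi\boxtimes\pi').
\]
\item If $\dim V=\dim W+1$, the absolutely convergent integral
\[
\CL_\Pi(v_1,v_2)=\int_H\langle hv_1,v_2\rangle\,dh
\]
is a continuous Hermitian form on $\Pi$, and it is nonzero if and only if $m(\Pi)=1$.
\end{enumerate}
\end{thm}

Here $\langle\,,\rangle$ is an invariant inner product. Parts (2) and (3) are the subject of \cite[\S3]{Luo}. In the setting of (3) we also have
\begin{equation}\label{eq:pos}
\CL_\Pi(v,v)\ge0\qquad(v\in\Pi).
\end{equation}
For pure tensors of vectors finite under maximal compact subgroups, this is \cite[Prop.~1.1]{II}. The general case follows. Indeed, $\CL_\Pi$ is $H$-invariant in each variable, so by multiplicity one it is zero or $c\,\ell\otimes\bar\ell$ with $0\ne\ell\in\Hom_H(\Pi,\BC)$. Since $\ell$ is nonzero on some such pure tensor, $c\ge0$.

\section{Limits of discrete series}\label{sec:lds}

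In this section $U$ has dimension $2n$ or $2n+1$, with $n\ge2$.

\subsection{Parametrization}\label{ss:par}

A \textbf{frame} is an orthogonal decomposition $U=U_1\oplus\dots\oplus U_n\oplus U_0$ in which $U_1,\dots,U_n$ are oriented definite planes and $\dim U_0\le1$. Let $\eps=(\eps_1,\dots,\eps_n)$ be the signs of the planes. The frame gives a compact Cartan subgroup $T=\prod\SO(U_j)$, with standard characters $e_1,\dots,e_n$ and the standard positive roots. The weights of $U_\BC$ are the $\pm e_j$, together with $0$ if $\dim U$ is odd. Let $U^+$ and $U^-$ be the sums of the positive and of the negative members of the frame, and put $K=\SO(U^+)\times\SO(U^-)$.

Let $\lam=(\lam_1\ge\dots\ge\lam_n)$ be a sequence of good numbers. Let $\pi^\circ(\lam)$ be the limit of discrete series of the identity component of $\SO(U)$ attached to $\lam$ and the standard positive roots. Let $\pi(\lam)$ be its induction to $\SO(U)$.

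\begin{defin}
A representation has \textbf{type} $(\lam,\eps)$ if it is nonzero and isomorphic to $\pi(\lam)$ for some frame with signs $\eps$.
\end{defin}

We use four classical facts.

\begin{enumerate}
\item[(a)] Each of $\pi^\circ(\lam)$ and $\pi(\lam)$ is zero or irreducible and tempered. They are discrete series if the $\lam_j$ are distinct. A representation has at most one type \cite[\S1]{KZ}.

\item[(b)] Fix a frame. There are virtual representations $\Theta(\nu)$ with infinitesimal character $\nu$, for $\nu\in\lam+\BZ^n$, such that $\Theta(\nu)=\pi(\nu)$ whenever $\nu_1\ge\dots\ge\nu_n\ge0$, and
\[
\Theta(\nu)\otimes U_\BC=\sum_w\Theta(\nu+w),
\]
where $w$ runs over the weights of $U_\BC$. The same holds for $\pi^\circ$. This is coherent continuation; see \cite{Zu} and \cite[Ch.~7]{Vo81}.

\item[(c)] Let $S^\pm$ be the half-spin representations attached to $\so(U)/\mathrm{Lie}(K)$, suitably labelled in terms of the positive roots. If the $\lam_j$ are distinct, then
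\[
\pi^\circ(\lam)|_K\otimes(S^+-S^-)=F_\lam
\]
as formal sums of irreducible representations of the spin cover of $K$. Here $F_\lam$ is the irreducible representation with infinitesimal character $\lam$. This is Harish-Chandra's character formula on $T$, in the form given by \cite[\S4]{AS}. For definite $U$, read $S^+-S^-=1$.

\item[(d)] Suppose $\RM_U=\RD_{\lam_1}\oplus\dots\oplus\RD_{\lam_n}$. Every member of the Vogan packet has type $(\lam,\eps)$ for some $\eps$. Conversely, a representation of such a type on a pure inner form $\SO(U_\alpha)$ has an $\RO(U_\alpha)$-conjugate in the packet. If the members $\pi$ and $\pi^\gen$ have types $(\lam,\eps)$ and $(\lam,\eps^\gen)$, then
\begin{equation}\label{eq:label}
\chi_\pi(s_j)=\eps_j\,\eps_j^\gen .
\end{equation}
This is Shelstad's parametrization \cite{Sh82,Sh08}; see \cite[\S5.6]{Ka}. The relative position of $\pi$ and $\pi^\gen$ is the class in $H^1(\BR,T)=\{\pm1\}^n$ that multiplies the form on $U_j$ by $\eps_j\eps_j^\gen$, and \eqref{eq:label} is its Tate--Nakayama pairing with $s_j$.
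\end{enumerate}

The signs $\eps^\gen$ will come out of the proof (Corollary \ref{cor:gen}).

\subsection{Tensor product with the standard representation}

Let $(X_i)$ and $(X^i)$ be dual bases of $\so(U)$ for the form $\frac12\mathrm{tr}(XY)$. The Casimir element $C=\sum X_iX^i$ acts by $|\lam|^2-|\rho|^2$ on a module $\pi$ with infinitesimal character $\lam$, where $\rho$ is half the sum of the positive roots. It acts by $\dim U-1$ on $U_\BC$. On $\pi\otimes U_\BC$ we consider the operator
\begin{equation}\label{eq:omega}
\Omega_U=\sum_i\pi(X_i)\otimes X^i+\frac{\dim U-2}2=\frac12\big(C_{\pi\otimes U_\BC}-C_\pi\otimes1-1\big).
\end{equation}
On a subquotient with infinitesimal character $\lam+w$ it acts by $t_w=\frac12(|\lam+w|^2-|\lam|^2-1)$, that is,
\begin{equation}\label{eq:tw}
t_{\pm e_j}=\pm\lam_j,\qquad t_0=-\tfrac12 .
\end{equation}
If $\pi$ is unitary, $\pi\otimes U_\BC$ carries the non-degenerate invariant Hermitian form
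\[
\langle v_1\otimes u_1,v_2\otimes u_2\rangle=\langle v_1,v_2\rangle\,q(u_1,\bar u_2).
\]
By \eqref{eq:omega}, $\Omega_U$ commutes with $\SO(U)$ and is self-adjoint for this form.

\begin{lem}\label{lem:sign}
Let $\pi$ have type $(\lam,\eps)$, and put $\lam_0=\infty$, $\lam_{n+1}=0$. Let $1\le j\le n$ satisfy $\lam_{j-1}>\lam_j\ge\lam_{j+1}+1$. Let $\pi'\subset\pi\otimes U_\BC$ be the generalized eigenspace of $\Omega_U$ for $-\lam_j$.
\begin{enumerate}
\item Either $\pi'=0$ or $\pi'$ has type $(\lam-e_j,\eps)$.
\item If $\lam_i\ge\lam_{i+1}+2$ for $1\le i\le n$, then $\pi'\neq0$ and $\eps_j\langle\,,\rangle$ is positive definite on $\pi'$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:tw}, the only weight with $t_w=-\lam_j$ is $w=-e_j$. By (b), $\pi'$ has the same composition factors as $\pi(\lam-e_j)$. Now (a) gives (1).

In (2), the $t_w$ are distinct, and each $\lam+w$ is strictly decreasing and positive. So $\pi'$ is a discrete series and an orthogonal summand of $\pi\otimes U_\BC$. By Schur's lemma the form is definite on it. To find the sign we may replace $\pi$ by its subspace $\pi^\circ(\lam)$. For the same reasons as before, we have an orthogonal decomposition
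\[
\pi^\circ(\lam)\otimes U_\BC=\bigoplus_w\pi^\circ(\lam+w),
\]
in which the summand indexed by $w$ is definite, say of sign $c_w$. The same space is the orthogonal sum of the $K$-stable subspaces $\pi^\circ(\lam)\otimes U^\pm_\BC$, which are definite of sign $\pm$. The $K$-isotypic components are finite-dimensional. Computing their signatures in both ways gives
\[
\sum_wc_w\,\pi^\circ(\lam+w)|_K=\pi^\circ(\lam)|_K\otimes(U^+_\BC-U^-_\BC).
\]
Multiply by $S^+-S^-$. By (c) and Weyl's character formula,
\[
\sum_wc_wF_{\lam+w}=F_\lam\otimes(U^+_\BC-U^-_\BC)=\sum_w\eps(w)F_{\lam+w},
\]
where $\eps(w)=\pm1$ according as $w$ is a weight of $U_\BC^\pm$. The $F_{\lam+w}$ are pairwise inequivalent, so $c_{-e_j}=\eps_j$.
\end{proof}

\section{A resolvent formula}\label{sec:res}

In this section $V=W\oplus\BR z_0$ and $d=\dim V\ge5$. Thus $H=\SO(W)$ and $\xi=1$.

\subsection{The formula}

Let $\Pi$ be any complex module for $\so(W)\times\so(V)$ with an infinitesimal character $(\mu,\lam)$. For $U=W,V$, the action of the factor $\so(U)$ defines the operator $\Omega_U$ on $\Pi\otimes U_\BC$ and the numbers $t_w$. Put
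\[
P_U(u)=\prod_w(u-t_w),\qquad Q_U(u)=\prod_w\big(u+\tfrac12+t_w\big)=(-1)^{\dim U}P_U\big(-u-\tfrac12\big),
\]
where $w$ runs over the weights of $U_\BC$.

The orthogonal complement of $\so(W)$ in $\so(V)$ maps $z_0$ into $W$ and $W$ into $\BR z_0$. Hence, for the decomposition $\Pi\otimes V_\BC=(\Pi\otimes z_0)\oplus(\Pi\otimes W_\BC)$,
\begin{equation}\label{eq:block}
\Omega_V=\begin{pmatrix}\frac{d-2}2&B_W\\ A_W&\Omega'\end{pmatrix},\qquad
\Omega'=\sum_i\Pi(0,Y_i)\otimes Y^i+\frac{d-2}2,
\end{equation}
with $(Y_i),(Y^i)$ dual bases of $\so(W)$. We identify $\Pi\otimes z_0$ with $\Pi$, and let $A_V$ and $B_V$ be the inclusion of this summand and the projection onto it. For both $U=W$ and $U=V$ we now have maps
\[
A_U:\Pi\to\Pi\otimes U_\BC,\qquad B_U:\Pi\otimes U_\BC\to\Pi .
\]
They commute with the diagonal subalgebra $\mathfrak h\simeq\so(W)$, and with $H$ if $\Pi$ is a representation of $G$.

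\begin{pro}\label{pro:res}
For $\ell\in\Hom_{\mathfrak h}(\Pi,\BC)$, the following hold as formal series in $u^{-1}$:
\begin{align}
\ell B_V(u-\Omega_V)^{-1}A_V&=\frac{Q_W(u)}{P_V(u)}\,\ell,\label{eq:RV}\\
\ell B_W(u-\Omega_W)^{-1}A_W&=\Big(u+\frac{d-1}2-\frac{Q_V(u)}{P_W(u)}\Big)\,\ell.\label{eq:RW}
\end{align}
\end{pro}

\begin{proof}
Put $\CH_U=\Hom_{\mathfrak h}(\Pi\otimes U_\BC,\BC)$. By composition, $\Omega_V$ acts on $\CH_V$, and $\Omega_W$ and $\Omega'$ act on $\CH_W$. Any $f\in\CH_W$ vanishes on the image of $\Pi(0,Y_i)\otimes1+\Pi(Y_i,0)\otimes1+1\otimes Y_i$. Composing with $1\otimes Y^i$ and summing over $i$, we get
\[
f\circ\Big(\Omega'-\frac{d-2}2+\Omega_W-\frac{d-3}2+(d-2)\Big)=0 .
\]
Therefore
\begin{equation}\label{eq:flip}
\Omega'=-\Omega_W-\tfrac12\qquad\text{on }\CH_W .
\end{equation}

\emph{Reduction of \eqref{eq:RV} to finite-dimensional modules.}
The operator $B_V\Omega_V^kA_V$ is given by an element of the enveloping algebra of $\so(V)$ that is independent of $\Pi$ and commutes with $\so(W)$. The algebra of such elements is generated by the centers of the enveloping algebras of $\so(V)$ and $\so(W)$ \cite{Kn}. The first center acts through $\lam$. Since $\ell\,\Pi(0,Y)=-\ell\,\Pi(Y,0)$ for $Y\in\so(W)$, each element of the second multiplies $\ell$ by a polynomial in $\mu$. Thus
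\[
\ell B_V\Omega_V^kA_V=p_k(\mu,\lam)\,\ell
\]
for a polynomial $p_k$ independent of $\Pi$ and $\ell$. The coefficients of $Q_W/P_V$ are also polynomials in $(\mu,\lam)$. It is therefore enough to check \eqref{eq:RV} for one module and one $\ell\ne0$ at each point of a Zariski dense set.

\emph{The finite-dimensional case.}
Take good sequences with $\lam_1>\mu_1>\lam_2>\mu_2>\cdots$, such that all the gaps and the last term are at least $2$. These form a Zariski dense set. Let $\Pi$ be the irreducible finite-dimensional module with infinitesimal character $(\mu,\lam)$. By the classical branching law, $\Hom_{\mathfrak h}(\Pi,\BC)$ is a line $\BC\ell$. The module $\Pi\otimes U_\BC$ has one irreducible summand for each weight $w$ of $U_\BC$. The parameters of each summand still interlace, so each contributes one line to $\CH_U$. Hence $\Omega_U$ has characteristic polynomial $P_U$ on $\CH_U$. By \eqref{eq:flip}, $\Omega'$ has characteristic polynomial $Q_W$ on $\CH_W$.

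Now $\CH_V=\BC\,\ell B_V\oplus\CH_W$, and the lower right block of $\Omega_V$ in this decomposition is $\Omega'$. The scalar to be computed is the upper left entry of $(u-\Omega_V)^{-1}$. By Cramer's rule it is $Q_W(u)/P_V(u)$. This proves \eqref{eq:RV}.

\emph{Proof of \eqref{eq:RW}.}
Let $\Pi$ be arbitrary again. Inverting the block matrix \eqref{eq:block} gives
\[
\big(B_V(u-\Omega_V)^{-1}A_V\big)^{-1}=u-\frac{d-2}2-B_W(u-\Omega')^{-1}A_W .
\]
Apply $\ell$, and use \eqref{eq:RV} on the left and \eqref{eq:flip} for $\ell B_W\in\CH_W$ on the right. We obtain
\[
\ell B_W\big(u+\tfrac12+\Omega_W\big)^{-1}A_W=\Big(u-\frac{d-2}2-\frac{P_V(u)}{Q_W(u)}\Big)\,\ell .
\]
Replacing $u$ by $-u-\frac12$ yields \eqref{eq:RW}.
\end{proof}

\subsection{Signs of the residues}

Let $\Pi=\pi_W\boxtimes\pi_V$ be a Casselman--Wallach representation of $G$ whose two factors have types. Merge their parameters into one sequence
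\[
x=(x_1\ge x_2\ge\dots\ge x_{d-1}),
\]
keeping the order within each. This is unambiguous, since one parameter consists of integers and the other contains none. Let $U(p)\in\{W,V\}$ be the space to which $x_p$ belongs, and let $\eta_p$ be the sign of the corresponding plane. We say that $\Pi$ has \textbf{type} $(x,\eta)$. Put $x_0=\infty$ and $x_d=0$.

\begin{cor}\label{cor:res}
Let $\Pi$ have type $(x,\eta)$, and let $1\le p\le d-1$ satisfy
\begin{equation}\label{eq:move}
x_{p-1}>x_p\ge x_{p+1}+1 .
\end{equation}
Put $U=U(p)$, and let $\pr$ be the spectral projection of $\Pi\otimes U_\BC$ onto the generalized eigenspace $\Pi'$ of $\Omega_U$ for $-x_p$.
\begin{enumerate}
\item There is a nonzero real number $\gamma_p$, of sign $(-1)^{p-1}\delta_U\delta_V$, such that
\[
\ell B_U\,\pr\,A_U=\gamma_p\,\ell\qquad\text{for all }\ell\in\Hom_H(\Pi,\BC).
\]
\item If $\Pi$ is distinguished, then $\Pi'$ is distinguished and has type $(x',\eta)$, where $x'$ is obtained from $x$ by lowering $x_p$ by $1$.
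\end{enumerate}
\end{cor}

\begin{proof}
Since $\Pi\otimes U_\BC$ has finite length, $\Omega_U$ satisfies a polynomial equation. So $(u-\Omega_U)^{-1}$ is a rational function of $u$, with residue $\pr$ at $-x_p$. Note that $\delta_U\delta_V$ is $1$ for $U=V$ and $-1$ for $U=W$. By Proposition \ref{pro:res}, the identity in (1) holds with $\gamma_p$ equal to $\delta_U\delta_V$ times the residue of $Q_{U'}/P_U$ at $-x_p$. By \eqref{eq:tw},
\[
\frac{Q_{U'}(u)}{P_U(u)}=g(u)\,\frac{\prod_{U(i)=U'}\big((u+\frac12)^2-x_i^2\big)}{\prod_{U(i)=U}(u^2-x_i^2)},\qquad
g(u)=\begin{cases}u,&\dim U\text{ even},\\ (u+\frac12)^{-1},&\dim U\text{ odd},\end{cases}
\]
with $1\le i\le d-1$ in the products. The residue is
\[
\frac{g(-x_p)}{-2x_p}\cdot\frac{\prod_{U(i)=U'}\big((x_p-\frac12)^2-x_i^2\big)}{\prod_{U(i)=U,\ i\ne p}(x_p^2-x_i^2)} .
\]
The first fraction is positive because $x_p\ge1$. By \eqref{eq:move}, the factor indexed by $i$ is negative for $i<p$ and positive for $i>p$. This proves (1).

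If $\ell\ne0$, then (1) shows that the continuous $H$-invariant functional $\ell B_U$ is nonzero on $\Pi'$. In particular $\Pi'\neq0$, and Lemma \ref{lem:sign}(1) gives its type.
\end{proof}

\section{The reduction and the basic cases}\label{sec:proof}

\subsection{Parabolic reduction}

\begin{defin}
A tempered parameter $\vphi$ is \textbf{basic} if $\dim V=\dim W+1\ge5$ and $\tau_W=\tau_V=0$ in \eqref{eq:dec}.
\end{defin}

\begin{lem}\label{lem:red}
Theorem \ref{thm:main} holds in general if it holds for basic parameters.
\end{lem}

\begin{proof}
Put $\omega_\vphi=\chi_{\Pi_\vphi}\chi_\vphi^{-1}$. Suppose that each factor of $\vphi^\sharp$ is induced from the corresponding factor of $\vphi$. We claim that
\begin{equation}\label{eq:omegaind}
\omega_{\vphi^\sharp}\circ\iota=\omega_\vphi .
\end{equation}
By Theorem \ref{thm:luo}(2), the representation induced from $\Pi_\vphi$ has a distinguished summand. By uniqueness this is $\Pi_{\vphi^\sharp}$, so \eqref{eq:ind} gives $\chi_{\Pi_{\vphi^\sharp}}\circ\iota=\chi_{\Pi_\vphi}$. In \eqref{eq:chi}, passing from $s$ to $\iota(s)$ keeps $\RM^-$ and adds some $\tau\oplus\tau^\vee$ to $\RM_{U'}$. Now $\varepsilon(\sigma\oplus\sigma^\vee)=\det\sigma(-1)$ for any $\sigma$, and $\RM^-$ is self-dual of even dimension. Thus \eqref{eq:chi} is multiplied by
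\[
\det(\RM^-)(-1)^{\dim\tau}\det(\RM^-\otimes\tau)(-1)=1 .
\]
This proves \eqref{eq:omegaind}.

Let $\vphi$ be any tempered parameter, viewed on the quasi-split pair, and put $d_U=\dim U-2\dim\tau_U$. Inducing with $\tau=\RD_a^{\oplus r}$, where $a>0$ is good for $U$, adds $4r$ to $d_U$ and leaves $\tau_U$ unchanged. Since $d_U-d_{U'}$ is odd, we can induce $\vphi$ in this way to a parameter $\vphi^\sharp$ for which the two numbers $d_U$ are at least $4$ and differ by $1$.

Removing the summands $\tau_U\oplus\tau_U^\vee$ shows that $\vphi^\sharp$ is also induced from a basic parameter $\vphi^\flat$. The map $\CS_{\vphi^\flat}\to\CS_{\vphi^\sharp}$ is onto, because its image contains all the generators $s_j$. By \eqref{eq:omegaind}, $\omega_{\vphi^\flat}=1$ implies $\omega_{\vphi^\sharp}=1$, which in turn implies $\omega_\vphi=1$.
\end{proof}

\subsection{The basic cases}

\begin{pro}\label{pro:main}
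Let $\vphi$ be basic, and let $(x,\eta)$ be the type of $\Pi_\vphi$. Then
\begin{equation}\label{eq:rule}
\eta_p=(-1)^{p-1}\delta_{U(p)}\qquad\text{for all }p .
\end{equation}
\end{pro}

\begin{proof}
Let $d=\dim V$. The numbers $\tilde x_p=x_p+2(d-p)$ define another basic parameter $\tilde\vphi$ of $G$. By Theorem \ref{thm:luo}(1) it has a distinguished member $\Pi$, of some type $(\tilde x,\tilde\eta)$. We take for $(W,V)$ the relevant pair that carries $\Pi$.

\emph{Step 1: the signs $\tilde\eta$ satisfy \eqref{eq:rule}.}
Fix $p$. The gaps of $\tilde x$ and its last term are at least $2$, so Corollary \ref{cor:res} and Lemma \ref{lem:sign}(2) apply. Let $U$, $\pr$, $\Pi'$ and $\gamma_p$ be as in the corollary. We have
\[
\langle y,A_Uv\rangle=\delta_V\langle B_Uy,v\rangle\qquad(v\in\Pi,\ y\in\Pi\otimes U_\BC).
\]
For $U=V$ this holds because $q(z_0,z_0)=\delta_V$. For $U=W$ it follows from \eqref{eq:block} and the self-adjointness of $\Omega_V$, which give $\langle y,A_Wv\rangle=\langle\Omega_Vy,v\otimes z_0\rangle=\langle B_Wy\otimes z_0,v\otimes z_0\rangle$.

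By Theorem \ref{thm:luo}(3) and \eqref{eq:pos}, there is $v\in\Pi$ with $\CL_\Pi(v,v)>0$. Put $v'=\pr\,A_Uv\in\Pi'$. The projection $\pr$ is self-adjoint, and $\pr$, $A_U$, $B_U$ commute with $H$. Hence
\[
\langle hv',v'\rangle=\delta_V\,\langle hB_U\,\pr\,A_Uv,v\rangle\qquad(h\in H).
\]
By Lemma \ref{lem:sign}(2), $\tilde\eta_p\langle\,,\rangle$ is an invariant inner product on the discrete series $\Pi'$. We use it to define $\CL_{\Pi'}$. Integrate the last identity over $H$, and apply Corollary \ref{cor:res}(1) to $\ell=\CL_\Pi(\cdot,v)$. The result is
\[
\tilde\eta_p\,\CL_{\Pi'}(v',v')=\delta_V\gamma_p\,\CL_\Pi(v,v).
\]
The right side is nonzero, of sign $(-1)^{p-1}\delta_U$. On the left, $\CL_{\Pi'}(v',v')\ge0$ by \eqref{eq:pos}. Therefore $\tilde\eta_p=(-1)^{p-1}\delta_U$.

\emph{Step 2: $\eta=\tilde\eta$.}
For $p=d-1,d-2,\dots,1$ in turn, lower the $p$-th coordinate from $\tilde x_p$ to $x_p$ in steps of $1$. Before each step this coordinate lies between $x_p+1$ and $\tilde x_p$. Its left neighbour is $\tilde x_{p-1}>\tilde x_p$ (or $\infty$), and its right neighbour is $x_{p+1}\le x_p$. So \eqref{eq:move} holds at every step, and Corollary \ref{cor:res}(2) produces a distinguished representation of $G$ of type $(x,\tilde\eta)$.

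Conjugation by a reflection in $\RO(W)\subset\RO(V)$ preserves $H$, and hence multiplicities. It also preserves types. It is inner on the odd orthogonal factor of $G$. By fact (d) of \S\ref{ss:par}, our representation or its conjugate lies in $\Prel(\vphi)$. By the uniqueness in Theorem \ref{thm:luo}(1), it is then $\Pi_\vphi$. Thus $\eta=\tilde\eta$.
\end{proof}

Let us restate this for one factor. Let $(\lam,\eps)$ be the type of the factor of $\Pi_\vphi$ that belongs to $U$, and let $\lam'$ be the parameter of the other factor. Then \eqref{eq:rule} reads
\begin{equation}\label{eq:rule2}
\eps_j=(-1)^{j-1+k_j}\,\delta_U,\qquad k_j=\#\{i:\lam'_i>\lam_j\}.
\end{equation}
Since a Whittaker model is itself a Gross-Prasad model, this also identifies the generic member.

\begin{cor}\label{cor:gen}
Let $\vphi$ be basic, let $(U,U')$ be the quasi-split pair, and put $n'=\frac12\dim\RM_{U'}$. The generic member of the Vogan packet of $\vphi_U$ has signs
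\[
\eps_j^\gen=(-1)^{j-1+n'\dim U}\,\delta_U .
\]
\end{cor}

\begin{proof}
Write $L=L_U$. By the choice of Whittaker datum, $m(1\boxtimes\pi^\gen)=1$ for the pair $(L,U)$. As $\dim U-\dim L$ is odd and at least $3$, there is $r\ge1$ with $\dim L+4r=\dim U\pm1$. Let $\tau=\RD_a^{\oplus r}$, with $a>0$ good for $L$. By Theorem \ref{thm:luo}(2), $\sigma\boxtimes\pi^\gen$ is distinguished for some irreducible summand $\sigma$ of $\tau\rtimes1$. Its parameter is basic, and that of $\sigma$ is $\RD_a^{\oplus2r}$. Apply \eqref{eq:rule2} to the pair $(L\oplus\BH^{2r},U)$. Each $k_j$ is $0$ or $2r$, so
\[
\eps_j^\gen=(-1)^{j-1}\big(\Delta(U)-\Delta(L)\big).
\]

If $\dim U$ is even, then $\Delta(U)-\Delta(L)=\delta_U$ by the definition of $L$. Suppose that $\dim U$ is odd, so that $L=0$. A pure inner form of $U'$ is a sum of $n'$ definite planes, so $\Delta(U')\equiv2n'\pmod4$. Thus $\Delta(U)\equiv\delta_U+2n'\pmod4$. Since $\Delta(U)=\pm1$, we get $\Delta(U)=(-1)^{n'}\delta_U$.
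\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:red} we may take $\vphi$ basic. It suffices to compare the two characters on the generators $s_j$ of $\CS_{\vphi_U}$, for $U=W$ and $U=V$. By \eqref{eq:label}, \eqref{eq:rule2} and Corollary \ref{cor:gen},
\begin{equation}\label{eq:final}
\chi_{\Pi_\vphi}(s_j)=(-1)^{n'\dim U+k_j}.
\end{equation}

On the Galois side we have, for all $a,b\in\frac12\BZ_{\ge0}$,
\[
\det\RD_a=\sgn^{2a+1},\qquad \RD_a\otimes\RD_b=\RD_{a+b}\oplus\RD_{|a-b|},\qquad \varepsilon(\RD_a)=(\sqrt{-1})^{2a+1};
\]
see \cite[\S3]{Ta} for the last formula. Hence $\varepsilon(\RD_a\otimes\RD_b)=-(-1)^{2\max(a,b)}$. If $a$ is good for $U$ and $b$ is good for $U'$, then $2a+2b$ is odd, so $\det\RD_a(-1)\det\RD_b(-1)=-1$. Taking $\RM^-=\RD_{\lam_j}$ in \eqref{eq:chi}, we find
\[
\chi_\vphi(s_j)=\prod_{i=1}^{n'}\det\RD_{\lam_j}(-1)\,\det\RD_{\lam'_i}(-1)\,\varepsilon(\RD_{\lam_j}\otimes\RD_{\lam'_i})=\prod_{i=1}^{n'}(-1)^{2\max(\lam_j,\lam'_i)} .
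\]
The $i$-th factor is $(-1)^{\dim U}$ if $\lam'_i<\lam_j$, and $-(-1)^{\dim U}$ if $\lam'_i>\lam_j$. The product is therefore $(-1)^{n'\dim U+k_j}$, which agrees with \eqref{eq:final}. \qed

\end{document}
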